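# Exact vorticity selection and the giant-vortex phase boundary of spin-orbit coupled condensates in an in-plane gradient magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study trapped two-component bosons with spin-orbit coupling $\alpha$ in an in-plane magnetic field of gradient $\beta$, tilted by an angle $\theta$ from the radial direction. Without interactions, an exact operator identity determines the ground-state angular momentum. For all coupling strengths it lies between $\alpha\beta\sin\theta-1$ and $\alpha\beta\sin\theta+\frac12$, and both limits are optimal. When $\alpha\beta\sin\theta$ is a half-integer, the ground state is obtained in closed form. With repulsive interactions, we prove that in the thin-ring limit the four-parameter phase diagram collapses onto one universal curve. On one side of it every Gross-Pitaevskii ground state is exactly a giant vortex. On the other side every ground state breaks rotational symmetry. We bound the curve to within a constant factor at weak interaction and a logarithm at strong interaction.

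## I. Introduction

Spin-orbit (SO) coupling allows a bosonic ground state to have nodes and to carry currents [1], and it has been realized in atomic condensates [2]. Combined with a gradient magnetic field, it produces large circulation in a static trap. Zhou, Zhou, Wu and Guo [3] found giant vortices with angular momentum near $\alpha\beta\sin\theta$. They also found that repulsion converts these states into rings of vortices. Their phase boundary rests on numerical minimization and a variational estimate.

Jin, Han and Zhang [4] obtained related states numerically. Luo *et al.* [5] solved the linear problem on the line that corresponds to $\alpha=\beta$, $\theta=\pi/2$, with a Zeeman term, and used numerical diagonalization away from it. Spin-1 versions were treated in Ref. [6]. For $\alpha\beta\sin\theta=0$ the linear problem is the $E\otimes e$ Jahn-Teller model. Its isolated exact solutions are long known [7], and Iwahara [8] recently proved that its ground state has $j=\pm\frac12$. For rotating scalar condensates, the instability of a narrow channel was studied in Ref. [9], and rigorous sufficient conditions for a giant vortex were given in Ref. [10]. To our knowledge, neither the vorticity at general parameters nor the phase boundary of the SO coupled gas has been derived in a controlled way.

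Here we address both questions. First, we prove a selection rule for the single-particle ground state that holds for all $\alpha$, $\beta$ and $\theta$, and we find a two-parameter family of exact ground states for each positive half-integer $j$. Second, we reduce the interacting thin ring to a scalar channel and prove that one critical curve separates exact giant vortices from states of broken symmetry. Finally, we bound this curve explicitly. The results correct both the dispersion relation and the transition criterion of Ref. [3].

Section II defines the model. Sections III and IV give the results without and with interactions, Sec. V discusses their observation, and Sec. VI concludes. The proofs are in the Appendices.

## II. The model Hamiltonian

In trap units, the single-particle Hamiltonian of Ref. [3] is

$$H_0=\tfrac12(p^2+r^2)+\boldsymbol\sigma\cdot(\alpha\,\mathbf p+\beta r\,\hat n),\qquad \hat n=\cos\theta\,\hat r+\sin\theta\,\hat\varphi ,\tag{1}$$

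with $\alpha,\beta>0$. It conserves $J_z=L_z+\sigma_z/2$. We call the eigenspace $J_z=j$ the sector $j$. A reflection reverses both $\theta$ and $j$, so we take $0\le\theta\le\pi$. Define

$$\gamma^2=\alpha^2+\beta^2,\qquad \ell=\alpha\beta\sin\theta\le\gamma^2/2 .$$

Completing squares gives

$$H_0+\tfrac12\gamma^2=\tfrac12(\boldsymbol\sigma\cdot\mathbf p+\alpha)^2+\tfrac12(r\,\boldsymbol\sigma\cdot\hat n+\beta)^2 .\tag{2}$$

With spin-independent repulsion $g>0$, a ground state is a normalized spinor that minimizes the Gross-Pitaevskii energy

$$\mathcal E[\psi]=\langle\psi,(H_0+\tfrac12\gamma^2)\psi\rangle+\frac g2\int|\psi|^4\,d^2r .\tag{3}$$

Since the trap is confining, minimizers exist, both overall and in each sector.

## III. Single-particle properties

Let $E_0$ be the lowest eigenvalue of $H_0$, and put

$$j_0=-\frac{2\ell E_0}{\gamma^2},\qquad E_*=\frac{1-\gamma^2}{2}.$$

**Theorem 1.** *The following statements hold for all $\alpha$, $\beta$ and $\theta$.*

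*(a) If $E_0<0$, which is the case whenever $\gamma^2>2$, the ground states occupy exactly the half-integers $j$ nearest to $j_0$. If $E_0\ge0$, every ground-state sector has $|j|=\frac12$.*

*(b) If $\ell>0$, every ground-state sector satisfies $\ell-1\le j<\ell+\frac12$.*

*(c) If $\ell=m+\frac12$ with $m=0,1,2,\dots$, then $E_0=E_*$, and a ground state is*

$$\psi\propto e^{-r^2/2}\begin{pmatrix}I_m(\kappa r)\,e^{im\varphi}\\[2pt] -\dfrac{\beta e^{i\theta}+i\alpha}{\kappa}\,I_{m+1}(\kappa r)\,e^{i(m+1)\varphi}\end{pmatrix},\qquad \kappa^2=\beta^2-\alpha^2+2i\alpha\beta\cos\theta .\tag{4}$$

*Here $I_m$ is the modified Bessel function, and $\kappa=0$ is understood as a limit.*

*(d) $|E_0-E_*|\le\gamma^{-2}$. Consequently*

$$\left|\,j_0-\ell\,(1-\gamma^{-2})\right|\le 2\ell/\gamma^4 .\tag{5}$$

Part (a) comes from a hidden relation between neighboring sectors, derived in Appendix A. After one spin component is eliminated, the two sectors differ only by a diagonal operator of definite sign.

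The window in (b) cannot be narrowed. Its lower end is attained for $\alpha=\beta$, $\theta=\pi/2$ and $\ell=\frac32,\frac52,\dots$, where $j_0=\ell-\frac12$. Its upper end is approached for large $\gamma$ when $\ell$ lies just above an integer. Equation (5) shows that the level crossings are displaced from the integer values of $\ell$ estimated in Ref. [3]. The displacement $\ell/\gamma^2$ can reach half a step however large $\gamma$ is.

Appendix B also gives the lowest band. Let $\gamma\to\infty$ at fixed $\alpha/\beta$ and $0<\theta<\pi$, with $j-\ell=O(\gamma)$. Then

$$E_j=E_*+\frac{(j-\ell)^2}{2(\alpha^2+\beta^2)}+o(1).\tag{6}$$

Reference [3] has the denominator $2(\alpha^2\cos^2\theta+\beta^2)$, which results if the ring radius is held fixed as $j$ varies. The radius in fact moves with $j$, and this motion drives the transition discussed next.

## IV. Phase transitions induced by interaction

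We consider the *thin-ring limit*, in which $\gamma\to\infty$ while $\alpha/\beta$, $\theta\in(0,\pi)$ and $g/\beta$ stay fixed. The interaction then remains comparable with the radial level spacing, so it is not a perturbation. Introduce

$$s=\frac{\alpha\sin\theta}{\gamma},\qquad d=\sqrt{1-s^2},\qquad \Gamma=\frac{g}{2\pi\beta d},\qquad t=\frac{r-\beta}{d}.\tag{7}$$

Let $\phi(t)>0$ be the normalized minimizer of $\frac12\int(\phi'^2+t^2\phi^2+\Gamma\phi^4)\,dt$, with energy $e$ and chemical potential $\mu$. It is unique up to a phase, even, and decreasing in $|t|$. The operator

$$\mathcal L=\tfrac12(-\partial_t^2+t^2)+\Gamma\phi^2-\mu$$

annihilates $\phi$ and has a positive gap above it.

Consider complex functions $u(x,t)$ of finite energy that are periodic in $x$ with an arbitrary period. Writing $\langle\cdot\rangle_x$ for the average over a period, define

$$\mathcal D[u]=\Big\langle\int dt\,\Big[\tfrac12|\partial_xu|^2+\bar u\,\mathcal Lu+\tfrac\Gamma2(|u|^2-\phi^2)^2\Big]\Big\rangle_x,\qquad 
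\mathcal N[u]=\Big\langle\int dt\;t\,\mathrm{Im}(\bar u\,\partial_xu)\Big\rangle_x .\tag{8}$$

Thus $\mathcal D\ge0$ is the cost of deforming a straight channel, and $\mathcal N$ measures the counterflow on its two sides. Set

$$s_c(\Gamma)=\inf_{\mathcal N[u]>0}\ \frac{\mathcal D[u]}{\mathcal N[u]} .\tag{9}$$

**Theorem 2.** *In the thin-ring limit, the following statements hold for all sufficiently large $\gamma$.*

*(a) If $s<s_c(\Gamma)$, every ground state of Eq. (3) is an exact eigenstate of $J_z$. It has $j=\ell+o(\gamma)$ and density $[\phi(t)^2+o(1)]/(2\pi r d)$.*

*(b) If $s>s_c(\Gamma)$, there is a constant $c>0$, independent of $\gamma$, such that the ground-state energy lies at least $c$ below that of every $J_z$ eigenstate. In every ground state the standard deviation of $J_z$ is at least $c\gamma$.*

The theorem concerns global minima, so it also covers a first-order transition. Part (a) holds even where two sectors are degenerate: their superpositions are never ground states. The proof is in Appendices B and C.

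To locate the curve, write $\phi_y(t)=\phi(t-y)$ and

$$I(y)=\int\big(\phi^4-2\phi^2\phi_y^2+\phi^2\phi_y\phi_{-y}\big)\,dt .$$

**Theorem 3.** *For every $\Gamma>0$ we have $0<s_c<1$, and*

$$\frac{1-s_c^2}{s_c}\le\Gamma\phi(0)^2\le\min\Big(\frac{\Gamma}{\sqrt\pi},\,\mu\Big),\qquad \frac{1-s_c^2}{s_c^2}\ge2\Gamma\sup_{y>0}\frac{I(y)}{y^2}.\tag{10}$$

*Moreover, with positive constants $c$ and $C$,*

$$0.16\,\Gamma\le1-s_c^2\le0.57\,\Gamma\quad(\Gamma\text{ small}),\qquad c\,\Gamma^{-2/3}\le s_c\le C\,\Gamma^{-2/3}\ln\Gamma\quad(\Gamma\text{ large}).\tag{11}$$

The proof is in Appendix D. The coefficient $0.16$ corresponds to the roton instability of a lowest-Landau-level channel [9].

Both phases therefore occur for every $\theta\in(0,\pi)$. In particular, in the thin-ring limit the ground state is a giant vortex whenever

$$g<2\pi^{3/2}\,\beta\,\frac{(1-s^2)^{3/2}}{s}.\tag{12}$$

For $s$ near 1, this is within a constant factor of the true boundary. For large $g/\beta$, the critical angle obeys $\sin\theta_c\sim(\gamma/\alpha)(\beta/g)^{2/3}$, up to a constant factor and at most one logarithm.

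The criterion of Ref. [3] for inserting $q$ vortices is

$$\frac{q}{2\beta^2}\Big(\frac q4-\frac{\sigma\alpha\sin\theta}{\sqrt\pi}\Big)+\frac{0.19\,q}{\beta\sigma\alpha\xi}<0 ,$$

where the ring width $\sigma$ and the healing length $\xi$ are of order one in our limit. For $q=1$ and large $\gamma$, it is met at every fixed $g/\beta$ and $\theta\in(0,\pi)$. It thus predicts that the giant-vortex phase disappears, whereas Eq. (12) shows that this phase survives.

## V. Experimental consideration

Equation (1) can be engineered with pulsed field gradients [3,11]. At very weak interaction, a scan of $\theta$ should show a staircase of circulation whose steps are fixed by Eq. (5). For example, $\alpha=11$, $\beta=6$ and $\theta=\pi/2$ give $j_0=65.58\pm0.01$. The ground state then has $j=65\frac12$ only, although $\ell=66$ is an integer.

At stronger interaction, transition points measured for different large $\alpha$ and $\beta$ should fall on one curve in the $(\Gamma,s)$ plane. The symmetric phase has rotationally symmetric density and momentum distributions, which can be checked by time-of-flight imaging.

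## VI. Concluding remarks

We have obtained the vorticity of the noninteracting ground state for all coupling strengths, and the sharp boundary of the giant-vortex phase for thin rings. Theorem 2 is asymptotic. It gives no explicit lower bound on the required $\gamma$ and makes no claim on the critical curve itself. That curve is characterized by Eq. (9) and bounded by Eqs. (10) and (11), but we have not evaluated it in closed form or shown that it is monotone. The crystalline order seen numerically in the broken phase [3,4] also remains to be proved.

## Appendix A: Proof of Theorem 1

Write $x_+=x+iy$ and $p_+=p_x+ip_y$. Let $a^\dagger=(x_+-ip_+)/2$ and $b=(x_++ip_+)/2$, so that $L_z=n_a-n_b$. The lower off-diagonal entry of $H_0$ is $(\beta e^{i\theta}+i\alpha)a^\dagger+(\beta e^{i\theta}-i\alpha)b$. Absorbing phases into $a$ and $b$ gives

$$H_0=\begin{pmatrix}N+1&-X^\dagger\\-X&N+1\end{pmatrix},\qquad X=G_1a^\dagger+G_2b,\qquad G_{1,2}^2=\gamma^2\pm2\ell ,$$

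where $N=n_a+n_b$. Let $|\Omega\rangle$ be the coherent state with $a=G_1/2$ and $b=G_2/2$. Combined with the spin state $\sigma_x=1$, it has energy $1-\gamma^2/2$. The last square in Eq. (2) has no normalizable zero mode. Hence

$$-\gamma^2/2<E_0\le1-\gamma^2/2 .\tag{A1}$$

*Part (a).* Put $\nu=N+1-E_0>0$. The orbital space $L_z=m$ carries the lower spin component of the sector $m-\frac12$ and the upper component of the sector $m+\frac12$. Eliminating the other component from $H_0-E_0$ gives, respectively,

$$S_-=\nu-X\nu^{-1}X^\dagger,\qquad S_+=\nu-X^\dagger\nu^{-1}X .$$

Both operators are nonnegative. The operator $S_\pm$ has a zero mode exactly when the sector $m\pm\frac12$ contains a ground state.

The terms proportional to $G_1G_2$ cancel in $S_+-S_-$, because $a^\dagger\nu^{-1}b^\dagger=b^\dagger\nu^{-1}a^\dagger$. What remains is

$$S_+-S_-=G_1^2\Big(\frac{n_a}{\nu-1}-\frac{n_a+1}{\nu+1}\Big)+G_2^2\Big(\frac{n_b+1}{\nu+1}-\frac{n_b}{\nu-1}\Big)=\frac{2\gamma^2(m-j_0)}{\nu^2-1}.\tag{A2}$$

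The denominator is positive if $E_0<0$ or $m\ne0$.

Suppose that $E_0<0$ and that the sector $j$ contains a ground state. Evaluating Eq. (A2) on the zero mode of $S_-$, with $m=j+\frac12$, gives $j+\frac12\ge j_0$. Evaluating it on the zero mode of $S_+$, with $m=j-\frac12$, gives $j-\frac12\le j_0$. If $j_0$ is an integer, then $S_+=S_-$ at $m=j_0$, so both neighboring sectors contain ground states. If $E_0\ge0$, then $-1<j_0\le0$, and the same two inequalities exclude $|j|\ge\frac32$.

*Parts (b) and (c).* For $j=m+\frac12>0$, let $\Omega_j=(f,h)$, where $f$ and $h$ are the projections of $|\Omega\rangle$ onto $L_z=m$ and $L_z=m+1$. Projected coherent states are a standard tool in Jahn-Teller theory [12]. From $ah=G_1f/2$ and $bf=G_2h/2$ we obtain

$$X^\dagger h=(\tfrac12G_1^2+2n_b)f,\qquad Xf=(2n_a+\tfrac12G_2^2)h .$$

Therefore

$$H_0\Omega_j=[E_*+(j-\ell)\sigma_z]\,\Omega_j .\tag{A3}$$

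For $0<\ell<\frac12$, part (b) follows from (a) and Eq. (A1). For $\ell\ge\frac12$, let $j_1$ be the largest half-integer not exceeding $\ell$. Equation (A3) gives $E_0\le E_*+\ell-j_1$, with strict inequality unless $\ell=j_1$. Using $2\ell\le\gamma^2$ and Eq. (A1), we find

$$j_1-\tfrac12\le j_0<\ell ,$$

with equality possible only if $\ell=j_1$. If $E_0<0$, part (a) now gives (b). If $E_0\ge0$, these inequalities force $\ell=\frac12$, and (b) holds again.

Now let $\ell$ be a half-integer. By Eq. (A3), $\Omega_\ell$ is an eigenstate with energy $E_*\le0$. If $E_0\ge0$, it is therefore a ground state. If $E_0<0$, the inequalities above show that the sector $\ell$ contains a ground state. It remains to show that $\Omega_\ell$ is lowest in its sector.

Order the basis of a sector $j>0$ by $N=j-\frac12+n$, so that $\sigma_z=(-1)^n$. For $G_2>0$, $H_0$ is tridiagonal with negative off-diagonal entries, and $\Omega_j$ has positive entries. By the Perron-Frobenius theorem,

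$$H_0-(j-\ell)\sigma_z\ge E_*\quad\text{in the sector }j .\tag{A4}$$

The case $G_2=0$ follows by continuity. Thus $E_0=E_*$. In real space, $|\Omega\rangle$ is proportional to

$$\exp\Big\{-\tfrac12r^2-\tfrac12r\big[(\beta e^{i\theta}+i\alpha)e^{i\varphi}+(\beta e^{-i\theta}+i\alpha)e^{-i\varphi}\big]\Big\},$$

and its Fourier components give Eq. (4).

*Part (d).* By continuity we may assume $G_2>0$. Let $c_n>0$ be a normalized eigenvector of $H_0-\lambda\sigma_z$ in a sector $j>0$, with eigenvalue $E$. Put $\nu_n=j+\frac12+n-E-\lambda(-1)^n$. The eigenvalue equation reads $\nu_nc_n^2=T_{n-1}+T_n$, where $T_{-1}=0$ and $T_n>0$ is $c_nc_{n+1}$ times the modulus of the off-diagonal entry. Hence

$$1=\sum_nT_n\big(\nu_n^{-1}+\nu_{n+1}^{-1}\big),\qquad \langle\sigma_z\rangle=\sum_n(-1)^nT_n\big(\nu_n^{-1}-\nu_{n+1}^{-1}\big).$$

Comparing the two sums term by term gives

$$|\langle\sigma_z\rangle|\le\frac{1+2|\lambda|}{2j+2-2E}.\tag{A5}$$

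Choose $j>0$ with $|j-\ell|\le\frac12$, and apply Eq. (A5) to $\Omega_j$ with $\lambda=j-\ell$. Then Eq. (A3) yields $E_0\le E_*+\gamma^{-2}$.

For $\gamma^2\le2$, the bound $E_0\ge E_*-\gamma^{-2}$ follows from Eq. (A1). For $\gamma^2>2$, there is a ground state with $j>0$ and $|j-\ell|\le1$. Equations (A1) and (A5), with $\lambda=0$, give $|\langle\sigma_z\rangle|\le\gamma^{-2}$ in this state. Equation (A4) then gives the lower bound. ∎

## Appendix B: Reduction to a straight channel

Below, $c$ and $C$ denote positive constants independent of $\gamma$, and $o(1)$ refers to the thin-ring limit. Put

$$\hat\alpha=\frac\alpha\gamma,\quad \hat\beta=\frac\beta\gamma,\quad R=\gamma d,\quad k=\frac{j-\ell}{R},\quad \omega=\frac\beta r,\quad \tau=\frac{\hat\alpha^2\sin\theta\cos\theta}{\hat\beta}.$$

Expand

$$\psi=\frac{e^{i\alpha r\cos\theta}}{\sqrt{2\pi rd}}\sum_je^{i(j-\sigma_z/2)\varphi}\,e^{-i\tau(kt-st^2/2)}\,\Psi_k(t).$$

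For $t<-\beta/d$, set $\Psi_k=0$ and $\omega=1$. Let $u$ and $v$ be the components of $\Psi_k$ with $\cos\theta\,\sigma_x+\sin\theta\,\sigma_y=-1$ and $+1$, respectively. Define

$$P=d^{-1}[-i\partial_t-\tau(k-st)],\qquad Q=\frac jr-\alpha\sin\theta=\omega\,\frac{d}{\hat\beta}\,(k-st),$$

$$P_\parallel=P\cos\theta+Q\sin\theta,\qquad P_\perp=Q\cos\theta-P\sin\theta .$$

With a suitable relative phase of $u$ and $v$, Eq. (2) in the sector $j$ becomes the quadratic form $\frac12\|B_k\Psi_k\|^2$, where

$$B_k(u,v)=\big(P_\perp v-P_\parallel u,\ \ (2\alpha+P_\parallel)v+P_\perp u,\ \ (r-\beta)u,\ \ (r+\beta)v\big).$$

The operator $B_k$ is affine in $k$. Its derivative $B'$ is a fixed matrix plus $\omega$ times another fixed matrix.

Choose a reference sector $k_0$. Write $q=k-k_0$ and $\Psi(x,t)=\sum_k\Psi_ke^{iqx}$, which has period $2\pi R$. The change of variable $x=R\varphi-\tau t$ gives the exact expression

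$$\mathcal E[\psi]=\frac12\sum_k\|B_k\Psi_k\|^2+\frac\Gamma2\Big\langle\int\omega|\Psi|^4dt\Big\rangle_x .\tag{B1}$$

*Uniform estimates.* For a function $\Psi$ in a single sector, let $\|\Psi\|_k^2=\|B_k\Psi\|^2+\|\Psi\|^2$. This norm controls $\|(r-\beta)\Psi\|$ and $\gamma\|v\|$.

Take $\mathbf A=(\alpha/\beta)r\hat n$. Then $\boldsymbol\sigma\cdot(\mathbf p-\mathbf A)$ is a linear combination, with fixed coefficients, of the two operators squared in Eq. (2). Its square is $(\mathbf p-\mathbf A)^2-2(\alpha/\beta)\sin\theta\,\sigma_z$. Since $|\mathbf A-\alpha\hat n|=(\alpha/\beta)|r-\beta|$, it follows that

$$\|(\mathbf p-\alpha\hat n)\psi\|\le C\|\Psi\|_k .\tag{B2}$$

The azimuthal part of Eq. (B2) controls $L_z/r-\alpha\sin\theta$. For $r\le2\beta$ we have $|L_z-\ell|\le2\beta|L_z/r-\alpha\sin\theta|+\alpha|r-\beta|$, and for $r>2\beta$ we have $|r-\beta|>\beta$. Hence

$$\|\Psi\|_k^2\ge c\min(k^2,\gamma^2)\,\|\Psi\|^2 .\tag{B3}$$

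For $|k|\le K$ and large $\gamma$, we have $L_z\ge c\gamma^2$, so Eq. (B2) gives $\|\Psi/r\|\le C\|\Psi\|_k/\gamma$. Now use both parts of Eq. (B2) and the identity $\alpha\sin\theta\,(\omega-1)=Q-kR/r$. This yields

$$\|\partial_t\Psi\|+\|t\Psi\|+\gamma\|v\|+\gamma\|(\omega-1)\Psi\|\le C_K\|\Psi\|_k\qquad(|k|\le K).\tag{B4}$$

*The limit.* Consider a sequence with $\gamma\to\infty$, convergent $k$, and bounded $\|\Psi\|_k$. By Eq. (B4), along a subsequence:

- $\Psi\to(u,0)$ in $L^2$ and uniformly, and $\gamma v\to V$ weakly.
- $(\omega-1)\Psi\to0$ in $L^2$. Thus $B'\Psi$ converges strongly, and $\int\omega|\Psi|^4\to\int|u|^4$.
- $B_k\Psi$ converges weakly to $B_k^\infty(u,V)=(-P_\parallel u,\ 2\hat\alpha V+P_\perp u,\ d\,tu,\ 2\hat\beta V)$, in which $\omega$ is replaced by 1.

Conversely, for smooth compactly supported $u$ and $V$, $B_k(u,V/\gamma)\to B_k^\infty(u,V)$ strongly.

Completing the square in $V$ leaves $\|P_\parallel u\|^2+\hat\beta^2\|P_\perp u\|^2+d^2\|tu\|^2$. With our choice of $\tau$, the first two terms equal $\|u'\|^2+\|(k-st)u\|^2$. Therefore

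$$\|B_k^\infty(u,V)\|^2=\int\big[|u'|^2+(t-sk)^2|u|^2+d^2k^2|u|^2\big]dt+\|2V+\hat\alpha P_\perp u\|^2 .\tag{B5}$$

Let $\mathcal E_j$ be the minimum of $\mathcal E$ in the sector $j$. Weak lower semicontinuity and the converse statement give

$$\mathcal E_j\to e+\tfrac12d^2k^2 .\tag{B6}$$

Up to a phase, the sector minimizers converge to $(\phi(t-sk),0)$, with a limit $V$ for which the last square in Eq. (B5) vanishes. Setting $\Gamma=0$ proves Eq. (6). By Eqs. (B3) and (B6), the sector of lowest energy has $k\to0$, and $\min_j\mathcal E_j\to e$.

## Appendix C: Proof of Theorem 2

Steps 1 to 4 assume $s<s_c$. They use $s_c<1$, which is proved independently in Appendix D.

Take any sequence of reference sectors $j$ with $k_0\to0$. Let $\Phi\to(\phi,0)$ be their minimizers, with chemical potentials $\mu_\gamma\to\mu$. Define

$$A_k[\Psi]=\tfrac12\|B_k\Psi\|^2+\int(\Gamma\omega|\Phi|^2-\mu_\gamma)|\Psi|^2dt .$$

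The Gross-Pitaevskii equation says that $\Phi$ is a zero mode of $A_{k_0}$. For normalized $\psi$, Eq. (B1) gives

$$\mathcal E[\psi]-\mathcal E_j=\sum_kA_k[\Psi_k]+\frac\Gamma2\Big\langle\int\omega\,(|\Psi|^2-|\Phi|^2)^2dt\Big\rangle_x .\tag{C1}$$

Let $\chi=\mathrm{Re}\langle B_{k_0}\Phi,B'\Phi\rangle$. Its limit is half the $k$ derivative of Eq. (B5) at the minimizer for $k=0$, which equals $-s\int t\phi^2$. Hence $\chi\to0$.

Fix a cutoff $K$, to be chosen in Step 2. Put $w_k=\langle\Phi,\Psi_k\rangle$ for $|k|\le K$ and $w_k=0$ otherwise. Write

$$\Psi=w(x)\Phi+\eta,\qquad w=\sum_kw_ke^{iqx}.$$

We first show that, for large $\gamma$ and all normalized $\psi$,

$$\mathcal E[\psi]-\mathcal E_j\ge c\,\big\langle|w'|^2+(|w|-1)^2+\|\eta\|^2\big\rangle_x+\chi\,\langle\mathrm{Im}\,\bar ww'\rangle_x .\tag{C2}$$

**Step 1: the channel inequality.** Put $\rho_0=2\mu/\Gamma$. The maximum principle gives $\phi^2\le\rho_0/2$. Let $\tilde{\mathcal D}$ be $\mathcal D$ with $(|u|^2-\phi^2)^2$ replaced by

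$$W(u)=(|u|^2-\phi^2)^2-(|u|^2-\rho_0)_+^2 .$$

Then $W\ge\phi^2(|u|-\phi)^2$ everywhere, and $W\le2\rho_0|u|^2$ where $|u|^2\ge\rho_0$.

The integrand of $\tilde{\mathcal D}-s_c\mathcal N$ is

$$\tfrac12|(-i\partial_x-s_ct)u|^2+\tfrac12|\partial_tu|^2+\tfrac12(1-s_c^2)t^2|u|^2$$

plus a potential that increases with $|u|$ for $|u|^2\ge\rho_0$. Truncating $|u|$ at $\sqrt{\rho_0}$ while keeping its phase increases none of these terms. On the truncated function $\tilde{\mathcal D}=\mathcal D$, so Eq. (9) implies $\tilde{\mathcal D}-s_c\mathcal N\ge0$ for every $u$. Consequently $\tilde{\mathcal D}-s\mathcal N\ge(1-s/s_c)\tilde{\mathcal D}$.

Now let $u=w\phi+\zeta$, with $\zeta\perp\phi$ at each $x$. We have

$$\big||w|-1\big|\,\|\phi^2\|\le\|\sqrt W\|+\phi(0)\|\zeta\| .$$

Together with the gap of $\mathcal L$, this gives

$$\tilde{\mathcal D}[u]-s\mathcal N[u]\ge c\,\mathcal C,\qquad \mathcal C=\big\langle|w'|^2+(|w|-1)^2+\|\zeta\|^2+\|t\zeta\|^2\big\rangle_x .\tag{C3}$$

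**Step 2: the quadratic terms.** For $\zeta\perp\phi$, define

$$\mathcal A_q(z,\zeta)=\langle\zeta,(\mathcal L-sqt+\tfrac12q^2)\zeta\rangle+\tfrac12|z|^2-2s\,\mathrm{Re}\,\bar z\langle t\phi,\zeta\rangle .$$

For $z=qw$, this is the expectation value of $\mathcal L-sqt+\frac12q^2$ in $w\phi+\zeta$. We identify a scalar $\zeta$ with the spinor $(\zeta,0)$.

Fix $\epsilon>0$. We claim that, for a suitable $K$ and all large $\gamma$, each $\Psi_k$ admits a $\zeta_k\perp\phi$ such that

$$A_k[\Psi_k]-\chi q|w_k|^2\ge\mathcal A_q(qw_k,\zeta_k)+\epsilon^{-1}\|\eta_k-\zeta_k\|^2-\epsilon\big(q^2|w_k|^2+\|\zeta_k\|^2\big).\tag{C4}$$

For $|k|>K$, take $\zeta_k=0$. Equation (B3) then gives the claim once $K$ is large.

For $|k|\le K$, put $z=qw_k$. Because $\Phi$ is a zero mode of $A_{k_0}$, the left side of Eq. (C4) equals

$$\tfrac12\|B_k\eta_k+zB'\Phi\|^2+\mathrm{Re}\,\bar z\langle B_{k_0}\Phi,B'\eta_k\rangle+\int(\Gamma\omega|\Phi|^2-\mu_\gamma)|\eta_k|^2dt .\tag{C5}$$

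Suppose the claim fails along a sequence $\gamma\to\infty$, normalized by $|z|^2+\|\eta_k\|^2=1$. Its failure for $\zeta_k=0$, together with Eq. (B4), bounds $\|\eta_k\|_k$. Pass to a subsequence on which $q$ and $z$ converge and $\eta_k\to(\zeta,0)$ in the sense of Appendix B. Then $\zeta\perp\phi$ and $|z|^2+\|\zeta\|^2=1$.

The first term of Eq. (C5) is weakly lower semicontinuous, and the other two converge. The lower limit is thus at least the same expression built from $B^\infty$. That expression is at least $\mathcal A_q(z,\zeta)$. For $q\ne0$ this follows by dropping the last square in Eq. (B5), applied to $u=(z/q)\phi+\zeta$. For $q=0$ it follows by continuity in $q$.

With the choice $\zeta_k=\zeta$, however, the right side of Eq. (C4) tends to $\mathcal A_q(z,\zeta)-\epsilon$. This is a contradiction, and the claim is proved.

From now on, $\zeta=\sum_k\zeta_ke^{iqx}$ and $u=w\phi+\zeta$.

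**Step 3: the quartic term.** In this step, norms include the average over $x$. Let $\hat w=w/|w|$, with $\hat w=1$ where $w=0$. Put

$$\delta=(|w|-1)\Phi+\eta/\hat w,\qquad \delta_\infty=(|w|-1)\phi+\zeta/\hat w .$$

Then $|\Psi|=|\Phi+\delta|$ and $|u|=|\phi+\delta_\infty|$. With $M=4\sqrt{\rho_0}$, define

$$S(\Phi,\delta)=2\,\mathrm{Re}\,\Phi^\dagger\delta+|\delta|\min(|\delta|,M).$$

For large $\gamma$ we have $|\Phi|\le M/4$. Treating the cases of modulus below and above $M$ separately gives

$$\big||\Psi|^2-|\Phi|^2\big|\ge|S(\Phi,\delta)|,\qquad W(u)\le S(\phi,\delta_\infty)^2\le4M^2|\delta_\infty|^2,$$

$$|S(\Phi,\delta)-S(\phi,\delta_\infty)|\le2|\Phi-\phi||\delta_\infty|+3M|\delta-\delta_\infty| .$$

We also have $\|\delta-\delta_\infty\|\le o(1)\sqrt{\mathcal C}+\|\eta-\zeta\|$ and $\|\delta_\infty\|^2+\|t\delta_\infty\|^2\le C\mathcal C$. The weight $\omega_1=\min(\omega,1)$ satisfies $1-|t|/\beta\le\omega_1\le\sqrt\omega$. These estimates give

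$$\big\|\sqrt\omega\,(|\Psi|^2-|\Phi|^2)\big\|\ge\|S(\phi,\delta_\infty)\|-o(1)\sqrt{\mathcal C}-3M\|\eta-\zeta\| .$$

For nonnegative numbers, $X\ge Y-Z$ implies $X^2\ge Y^2-2YZ$. The last term of Eq. (C1) is therefore at least

$$\frac\Gamma2\Big\langle\int W(u)\,dt\Big\rangle_x-[C\epsilon+o(1)]\,\mathcal C-\frac{1}{2\epsilon}\|\eta-\zeta\|^2 ,$$

where $C$ does not depend on $\epsilon$ or $K$. Add Eq. (C4) summed over $k$, and use Eq. (C3). For a sufficiently small fixed $\epsilon$, this proves Eq. (C2).

**Step 4: the winding number.** Choose $j$ to minimize $\mathcal E_j$. Using $\Phi$ as a trial function in the sectors $j\pm1$ gives $\pm\chi/R+C/R^2\ge0$. Hence $|\chi|\le C/R$.

Let $\psi$ be a ground state, so that the left side of Eq. (C2) is nonpositive. Since $\langle|w|^2\rangle_x\le1$, we obtain

$$\big\langle|w'|^2+(|w|-1)^2+\|\eta\|^2\big\rangle_x\le C/R^2 .$$

The integral over the whole period is then $O(1/R)$. By the one-dimensional Sobolev inequality, $|w|\to1$ uniformly. The winding number $n$ of $w$ is bounded, because $2\pi|n|\le\int|w'|/|w|\,dx\le C$.

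Now use $j+n$ as the reference sector, with minimizer $\tilde\Phi$ and the same $K$. The new amplitude is

$$\tilde w=e^{-inx/R}\Big[\langle\tilde\Phi,\Phi\rangle\,w+\sum_{|k|\le K}\langle\tilde\Phi,\eta_k\rangle e^{iqx}\Big].$$

The overlap $\langle\tilde\Phi,\Phi\rangle$ tends to 1. The sum has $O(R)$ terms, so it is uniformly $O(R^{-1/2})$ by the Cauchy-Schwarz inequality. Thus $\tilde w=|\tilde w|e^{i\Theta}$, with $\Theta$ periodic and $|\tilde w|\to1$ uniformly. It follows that

$$\big|\langle\mathrm{Im}\,\bar{\tilde w}\tilde w'\rangle_x\big|=\big|\langle(|\tilde w|^2-1)\Theta'\rangle_x\big|\le C\big\langle|\tilde w'|^2+(|\tilde w|-1)^2\big\rangle_x .$$

Since $\tilde\chi\to0$, the last term of Eq. (C2) is absorbed by the first. But $\mathcal E[\psi]\le\mathcal E_{j+n}$. Therefore $\tilde w$ is constant and $\tilde\eta=0$, so $\psi$ is exactly a minimizer in the sector $j+n$. This proves part (a).

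**Step 5: broken symmetry.** Let $s>s_c$ and write $\mathcal G=\mathcal D-s\mathcal N$. There is a periodic $u$ with $\mathcal G[u]<0$.

To impose the normalization, alternate long stretches of $u$ and $\phi$, with $u$ occupying a fraction $f$. Join them by linear interpolation over unit length, and multiply the result by a normalizing factor $1+\lambda$, where $\lambda=O(f)$. Since $\phi$ is a stationary point of $\mathcal G$, the value of $\mathcal G$ tends to $f\mathcal G[u]+O(f^2)$ as the stretches lengthen. This is negative for small $f$.

By density, there is thus a normalized $u$ with $\mathcal G[u]<0$ that has finitely many Fourier modes, each smooth and compactly supported in $t$. Change its period by $o(1)$ so that it divides $2\pi R$. Take $k_0=O(1/R)$ and set $v=-\hat\alpha P_\perp u/(2\gamma)$ in each mode. After normalization, Eqs. (B1) and (B5) show that the energy tends to $e+\mathcal G[u]<e$. Since $\min_j\mathcal E_j\to e$, this proves the energy statement in part (b).

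Finally, suppose that the variance of $k$ in a ground state tends to zero along a subsequence. By Eq. (B3), its mean is bounded, and we may assume that it tends to some $k_*$. With $\rho=\phi(t-sk_*)^2$, we have

$$\tfrac12\omega|\Psi|^4\ge\omega_1\rho|\Psi|^2-\tfrac12\rho^2 .$$

The form $\frac12\|B_k\Psi_k\|^2+\Gamma\int\omega_1\rho|\Psi_k|^2$ is nonnegative. By Appendix B, its lowest eigenvalue is at least $\mu-o(1)$ when $k\to k_*$. Such sectors carry all but $o(1)$ of the norm. Hence $\liminf\mathcal E\ge\mu-\frac\Gamma2\int\phi^4=e$, a contradiction. Since $j=\ell+Rk$, part (b) follows. ∎

## Appendix D: Proof of Theorem 3

*Lower bound on $s_c$.* We use the energy splitting of Ref. [13] and the potential-function method of Ref. [10]. Write $u=\phi\,w(x,t)$, so that

$$\mathcal D=\frac12\Big\langle\int\big[\phi^2|\nabla w|^2+\Gamma\phi^4(|w|^2-1)^2\big]dt\Big\rangle_x .$$

Let $F(t)=\int_t^\infty t'\phi^2dt'$ and $f=F/\phi^2$. Integration by parts, for a dense set of $w$, gives

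$$\mathcal N=\Big\langle\int2F\,\mathrm{Im}(\partial_t\bar w\,\partial_xw)\,dt\Big\rangle_x\le2(\sup f)\,\mathcal D .$$

Thus $s_c\ge1/(2\sup f)$.

Differentiate the equation $\mathcal L\phi=0$, multiply by $\phi$, and integrate. This gives $2f=U''+\Gamma\phi^2$, where $U=-\ln\phi$. By definition we also have $f'=2U'f-t$. Hence

$$f''=2U'f'+4f^2-2\Gamma\phi^2f-1 .$$

At infinity $U'/t\to1$, so $f\to\frac12$. Either $\sup f\le\frac12$, or $f$ attains a maximum. In both cases $f_m=\sup f$ satisfies $4f_m^2-2\Gamma\phi(0)^2f_m-1\le0$. This is the first inequality in Eq. (10).

We already know that $\Gamma\phi(0)^2\le\mu$. Next, $h=\phi\,e^{t^2/2}$ obeys

$$(e^{-t^2}h')'=2e^{-t^2}h\,(\Gamma\phi^2-\mu+\tfrac12).$$

The last factor decreases for $t>0$, and $e^{-t^2}h'$ vanishes at zero and at infinity. Therefore $h'\ge0$ for $t>0$, and normalization gives $\phi(0)^2\le1/\sqrt\pi$.

For large $\Gamma$, a Gaussian trial function of width $\Gamma^{1/3}$ gives $\mu\le2e\le C\Gamma^{2/3}$. Hence $s_c\ge c\,\Gamma^{-2/3}$.

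*Upper bound from a surface mode.* Take $u=\phi+\epsilon(\phi_ye^{ikx}-\phi_{-y}e^{-ikx})$ with $y=sk$. The translated equation for $\phi$ gives

$$\langle\phi_y,(\mathcal L-skt+\tfrac12k^2)\phi_y\rangle=\tfrac12(1-s^2)k^2+\Gamma\int(\phi^2\phi_y^2-\phi^4)\,dt .$$

The quartic term contributes $\epsilon^2\Gamma\int\phi^2(\phi_y-\phi_{-y})^2dt$ at second order. Therefore

$$\mathcal D-s\mathcal N=\epsilon^2\big[(1-s^2)k^2-2\Gamma I(y)\big]+O(\epsilon^3).$$

This proves the last inequality in Eq. (10). It also shows that $s_c<1$, because $I(y)\to\int\phi^4>0$ as $y\to\infty$.

As $\Gamma\to0$, $\phi$ tends to the Gaussian and $I(y)\to(1-e^{-y^2/2})^2/\sqrt{2\pi}$. The choice $y^2=5/2$ gives $2I/y^2\to0.162\ldots$. Together with $1/\sqrt\pi<0.57$, this proves the first part of Eq. (11).

*Upper bound from a vortex row.* For large $\Gamma$, put $T=\Gamma^{1/3}$, $X=x/T$, $Y=t/T$ and $\epsilon=T^{-2}$. Take

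$$w=\frac{z}{\sqrt{|z|^2+\epsilon^2}},\qquad z=\sin(X-iY),\qquad |z|^2=\sin^2X+\sinh^2Y .$$

Then

$$|\nabla w|^2\le\frac{2}{T^2}\Big(1+\frac1{|z|^2+\epsilon^2}\Big),\qquad 1-|w|^2=\frac{\epsilon^2}{|z|^2+\epsilon^2}.$$

We have $\phi^2\le\mu/\Gamma\le C/T$. The gradient term in $\mathcal D$ is therefore at most $CT^{-2}\ln T$, and the potential term is at most $CT^2\epsilon^2=CT^{-2}$.

On the other hand,

$$\mathcal N=\Big\langle\int\phi^2\,\frac{Y\sinh Y\cosh Y}{|z|^2+\epsilon^2}\,dt\Big\rangle_x\ge\frac12\int\phi^2\,Y\tanh Y\,dt\ge c .$$

The last step holds because $\phi^2\le C/T$ forces half of the norm to lie at $|Y|\ge c$. Thus $s_c\le C\,\Gamma^{-2/3}\ln\Gamma$. ∎
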